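\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qp}{Q_{\mathrm{per}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Optimal flatness and three-dimensional dual solutions\\ for the critical nonlinear Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

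\begin{abstract}
We study real-valued dual solutions of
$$-\Delta u-k^2u=Q(x)|u|^{2^\ast-2}u,\quad u\in W^{2,2^\ast}(\RN),$$
where $2^\ast=\frac{2N}{N-2}$ and $Q\ge0$ is asymptotically periodic. For $N\ge4$ we find the optimal flatness condition on $Q$ for the existence of dual ground states. The threshold is an explicit power of a product of Bessel functions, and at the threshold there are weights with no dual solution of any energy. For $N=3$, where dual ground states never exist, we obtain infinitely many dual solutions for every periodic $Q$ that is differentiable at a maximum point, and in particular for constant $Q$.
\end{abstract}

\section{Introduction}

This paper deals with real-valued solutions of the equation
\begin{equation}\label{eq:main}
-\Delta u-k^2u=Q(x)|u|^{p-2}u,\quad u\in W^{2,p}(\RN),
\end{equation}
where $N\ge3$, $k>0$, $p=2^\ast=\frac{2N}{N-2}$, and $Q\in L^\infty(\RN)\setminus\{0\}$ is nonnegative. Let $\mR_k$ be the real part of the outgoing resolvent of $-\Delta-k^2$. A \emph{dual solution} is a function $u\in L^p(\RN)\setminus\{0\}$ with $u=\mR_k(Q|u|^{p-2}u)$. Through $v=Q^{1/p'}|u|^{p-2}u$, where $p'=\frac{2N}{N+2}$, dual solutions correspond to the nontrivial critical points of
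$$
J_Q(v)=\frac1{p'}\int_{\RN}|v|^{p'}\,dx-\frac12\int_{\RN}v\mA_Qv\,dx,\qquad \mA_Qv=Q^{\frac1p}\mR_k\bigl(Q^{\frac1p}v\bigr),
$$
on $L^{p'}(\RN)$. We call $J_Q(v)=\frac1N\int Q|u|^p$ the energy of $u$. As in \cite[Section 3.1]{EY}, $u$ is a \emph{dual ground state} if its energy equals the mountain pass level $L_Q$ of $J_Q$. Compactness is first lost at the level
$$
L_Q^\ast=\tfrac1N S^{\frac N2}\|Q\|_\infty^{-\frac{N-2}2},
$$
where $S$ is the optimal Sobolev constant.

The dual method was introduced for subcritical exponents by Ev\'equoz and Weth \cite{EW}. In that range, periodic weights admit infinitely many solutions \cite{E}, and sign-changing weights are treated in \cite{MSY}. The critical case was studied by Ev\'equoz and Ye\c{s}il \cite{EY} under the assumption
\begin{itemize}
\item[(Q1)] $Q=\Qp+Q_0$ with $\Qp,Q_0\ge0$, where $\Qp$ is periodic with respect to a lattice $\cZ$ of rank $N$, and $Q_0(x)\to0$ as $|x|\to\infty$.
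\end{itemize}
They found a dual ground state when, at some maximum point $x_0$, the difference $Q(x_0)-Q(x)$ is $o(|x-x_0|^2)$ for $N\ge5$, or $O(|x-x_0|^2)$ for $N=4$. They also proved that there is never a dual ground state for $N=3$. We know of no later improvement of these results. Small solutions of \eqref{eq:main} were constructed by Mandel \cite{M}, but they contain a nonzero Herglotz wave and are not dual solutions.

Two questions remain. How flat does $Q$ have to be when $N\ge4$? And does $J_Q$ have nontrivial critical points when $N=3$? To answer the first, we put $\nu=\frac{N-2}2$ and define, for small $r>0$,
\begin{equation}\label{eq:Qstar}
Q_\ast(r):=\bigl(-\pi\nu J_\nu(r)Y_\nu(r)\bigr)^{-\frac{2(N-1)}{N-2}},
\end{equation}
where $J_\nu$ and $Y_\nu$ are the Bessel functions of the first and second kind.

\begin{theorem}\label{thm:high}
Let $N\ge4$ and $k>0$.
\begin{itemize}
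\item[(i)] Let $Q$ satisfy (Q1), let $x_0\in\RN$, and let $\overline Q(r)$ be the mean of $Q/\|Q\|_\infty$ over $\partial B_r(x_0)$. If, for small $\rho>0$,
\begin{equation}\label{eq:flat}
\overline Q(r)\ge Q_\ast(kr)\ \text{ for a.e. }r<\rho\qquad\text{and}\qquad\int_0^\rho\frac{\overline Q(r)-Q_\ast(kr)}{r^{N+1}}\,dr=\infty,
\end{equation}
then \eqref{eq:main} has a dual ground state.
\item[(ii)] Let $\cZ$ be a lattice and let $\phi:(0,\infty)\to(0,1]$ be nonincreasing, with $\phi(0^+)=1$ and with $(\phi(r)-Q_\ast(kr))^+r^{-N-1}$ integrable near $0$. If $\rho>0$ is small enough, then \eqref{eq:main} has no dual ground state for any $Q$ that is continuous at $0$ and satisfies
$$Q(0)=1,\qquad 0\le Q(x)\le\sum_{z\in\cZ}\phi(|x-z|)\one_{B_\rho(z)}(x).$$
\item[(iii)] There is $\rho_N>0$ with the following property. If $k\rho\le\rho_N$, if $Q\in C^1(\overline{B_\rho})$ is extended by zero, and if $Q(x)/Q_\ast(k|x|)$ is nonincreasing along rays from the origin, then \eqref{eq:main} has no dual solution.
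\end{itemize}
\end{theorem}

Thus, for a nonincreasing profile $\phi\ge Q_\ast(k\,\cdot)$, the local bound $Q(x)\ge\|Q\|_\infty\phi(|x-x_0|)$ guarantees a dual ground state \emph{if and only if} $\int_0(\phi(r)-Q_\ast(kr))r^{-N-1}dr=\infty$. This holds both among periodic and among decaying weights. Part (iii) shows that passing to higher critical levels does not remove the need for flatness. For example, let $\chi$ be a smooth nonincreasing radial cut-off with small support and $\chi=1$ near $0$. Then $Q=\chi\,Q_\ast(k|\cdot|)^\theta$ admits a dual ground state for $0\le\theta<1$, and no dual solution for $\theta\ge1$.

As $r\to0$, we have
\begin{equation}\label{eq:expansion}
1-Q_\ast(r)\sim\frac{4(N-1)}{N(N-2)(N-4)}\,r^2\quad(N\ge5),\qquad 1-Q_\ast(r)\sim\frac32\,r^2|\ln r|\quad(N=4).
\end{equation}
Hence \eqref{eq:flat} is weaker than the hypothesis of \cite{EY}. If $N\ge5$ and $Q$ is $C^2$ near a maximum point $x_0$, then \eqref{eq:flat} holds as soon as
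\begin{equation}\label{eq:C2}
-\Delta Q(x_0)<\frac{8(N-1)}{(N-2)(N-4)}\,k^2Q(x_0),
\end{equation}
and the example $\theta=1$ shows that equality cannot be allowed.

Our second result answers the question in dimension three.

\begin{theorem}\label{thm:three}
Let $N=3$ and $k>0$. Call $z\in\R^3$ a \emph{flat maximum} of $Q$ if $\|Q\|_\infty-Q(x)=o(|x-z|)$ as $x\to z$.
\begin{itemize}
\item[(i)] There are absolute constants $d_0,C>0$ such that the following holds. If $Q$ satisfies (Q1) and has two flat maxima $z_1,z_2$ for which $d=k|z_1-z_2|$ satisfies $d\ge d_0$ and $\cos d<0$, then \eqref{eq:main} has a dual solution with energy in $\bigl[2L_Q^\ast(1-Cd^{-2}),\,2L_Q^\ast\bigr)$.
\item[(ii)] If $Q$ is periodic and has a flat maximum, then \eqref{eq:main} has a sequence of dual solutions whose energies increase strictly to $2L_Q^\ast$.
\end{itemize}
\end{theorem}

Part (ii) covers every periodic $C^1$ weight. The next examples show that one flat maximum is not enough in (i), and that the exponent $1$ in the definition of flatness cannot be lowered.

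\begin{proposition}\label{prop:examples}
Let $N=3$, $k>0$ and $q_{\beta,\rho}(x)=\bigl(1-\frac12|x/\rho|^\beta\bigr)\one_{B_\rho}(x)$.
\begin{itemize}
\item[(i)] If $\beta=\frac76$ and $\rho$ is small, there is no dual solution for $Q=q_{\beta,\rho}$.
\item[(ii)] Let $0<\beta<1$, $L>0$, and let $\cZ$ be a lattice. If $\rho$ is small, there is no dual solution with energy at most $L$ for $Q=\sum_{z\in\cZ}q_{\beta,\rho}(\cdot-z)$.
\end{itemize}
\end{proposition}

We do not decide whether every periodic weight, however steep, admits \emph{some} dual solution. By Theorem~\ref{thm:high}(ii) and Proposition~\ref{prop:examples}(ii), such a solution cannot in general be a dual ground state, and for $N=3$ its energy cannot be bounded in terms of $L_Q^\ast$.

Several of our tools have classical origins. Condition \eqref{eq:C2} is the analogue of Aubin's condition for prescribed scalar curvature \cite{A}, and Egnell \cite{Eg} showed that flatness can be necessary on bounded domains. The weight $Q_\ast$ comes from a Liouville change of variables, of the kind used for radial problems in \cite{KYY}. Theorem~\ref{thm:high}(iii) is an obstruction of Kazdan--Warner type \cite{KW}. It uses a Pohozaev multiplier that solves a third order equation, as Br\'ezis and Nirenberg \cite{BN} did for radial solutions in a three-dimensional ball. For $N\ge4$ this multiplier also has the right sign on nonradial functions. Multi-bump solutions of $-\Delta u=K(x)u^5$ with periodic $K$ go back to Li \cite{Li}, and sign-changing solutions of the three-dimensional Br\'ezis--Nirenberg problem in a ball were constructed in \cite{SWY}. We minimize on a dual nodal Nehari set, as in \cite{BMRT}, but only locally. The oscillation of the Helmholtz kernel confines the distance between the two bumps, so no symmetry or nondegeneracy of $Q$ is needed.

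The paper is arranged as follows. Section 2 contains the estimates for the resolvent. In Section 3 we recall the dual framework and prove Theorem~\ref{thm:high}. Section 4 contains the proofs of Theorem~\ref{thm:three} and Proposition~\ref{prop:examples}.

\medskip
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $\|\cdot\|_s$ for the norm of $L^s(\RN)$, $v^\pm=\max\{\pm v,0\}$, and $\kappa=S^{-1}$. Radial functions are identified with their profiles, and a dot denotes $r\,\partial_r$. The letters $c,C$ denote positive constants that may change from line to line.

\section{The Helmholtz resolvent}

\subsection{Fundamental solutions}

After rescaling $x$ and $u$, we may and do assume that $k=1$ and $\|Q\|_\infty=1$. The operators $\mR:=\mR_1$ and $\mR_0:=(-\Delta)^{-1}$ are the convolutions with
$$
\Psi(r)=-\tfrac14(2\pi r)^{-\nu}Y_\nu(r)\qquad\text{and}\qquad\Lambda(r)=\frac{r^{2-N}}{(N-2)|\mathbb S^{N-1}|}.
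$$
The operator $\mR:L^{p'}\to L^p$ is bounded \cite[Theorem 2.3]{KRS} and symmetric, and it is compact into $L^t(B_r)$ for $1\le t<p$ and $r>0$ \cite[Lemma 2.3]{EY}. The norm of $\mR_0:L^{p'}\to L^p$ is $\kappa$, by the sharp Hardy--Littlewood--Sobolev inequality \cite{LL}.

Let $\psi(r)=2^\nu\Gamma(\nu+1)r^{-\nu}J_\nu(r)$ be the regular radial solution of the Helmholtz equation, and put
$$
P:=-\pi\nu J_\nu Y_\nu=\psi\Psi/\Lambda,\qquad\text{so that}\qquad Q_\ast=P^{-1-\frac p2}.
$$
Since $\psi'(r)\sim-r/N$ and $(\Psi/\Lambda)'=-\pi2^{-\nu}\Gamma(\nu)^{-1}r^\nu Y_{\nu-1}$, we have $P(0^+)=1$ and
$$
P'(r)\sim\frac{4r}{N(N-4)}\quad(N\ge5),\qquad P'(r)\sim r|\ln r|\quad(N=4).
$$
This gives \eqref{eq:expansion}. We fix $r_0>0$ so small that $\Psi$ is positive and decreasing on $(0,2r_0]$, that $J_\mu>0>Y_\mu$ on $(0,r_0]$ for all $\mu\ge\nu$, and that $P'>0$ on $(0,r_0]$ if $N\ge4$.

Let $\mathcal Y$ be a spherical harmonic of degree $\ell$ and let $\mu=\nu+\ell$. Gegenbauer's addition theorem \cite[\S11.4]{W} gives
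\begin{equation}\label{eq:addition}
\int_{\mathbb S^{N-1}}\Psi(r\omega-r'\omega')\mathcal Y(\omega')\,d\omega'=-\frac\pi2(rr')^{-\nu}J_\mu(r_<)Y_\mu(r_>)\mathcal Y(\omega),
\end{equation}
where $r_<=\min\{r,r'\}$ and $r_>=\max\{r,r'\}$. For $\ell=0$, the mean of $\Psi(r\omega-r'\omega')$ is therefore $\psi(r_<)\Psi(r_>)$.

We shall need the quotients $\delta_\mu=rY_{\mu-1}/Y_\mu$. The recurrence formulas and Bessel's equation yield
\begin{equation}\label{eq:delta}
\dot Y_\mu=-(\mu-\delta_\mu)Y_\mu,\qquad\dot\delta_\mu=\mu^2-r^2-(\mu-\delta_\mu)^2,\qquad\delta_{\mu+1}=\frac{r^2}{2\mu-\delta_\mu}.
\end{equation}

\begin{lemma}\label{lem:delta}
As $r\to0$, we have $\delta_\nu\to0$, and $\dot\delta_\nu\sim\frac{r^2}{\nu-1}$ if $N\ne4$, while $\dot\delta_\nu\sim2r^2|\ln r|$ if $N=4$. Moreover, uniformly in $\mu\in\{\nu+1,\nu+2,\dots\}$,
$$\delta_\mu=O(r^2)\qquad\text{and}\qquad|\dot\delta_\mu|\le(1+o(1))\frac{r^2}\nu.$$
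\end{lemma}

\begin{proof}
We have $\delta_\nu\sim\frac{r^2}{2(\nu-1)}$ for $\nu\ne1$ and $\delta_1\sim r^2|\ln r|$, so the first assertion follows from \eqref{eq:delta}. Let $0<\eps<\nu$, and suppose that $|\delta_\mu|,|\dot\delta_\mu|\le\eps$ for some $\mu\ge\nu$. The last identity in \eqref{eq:delta} and its derivative give
$$
|\delta_{\mu+1}|\le\frac{r^2}{2\nu-\eps},\qquad|\dot\delta_{\mu+1}|\le\frac{r^2}{2\nu-\eps}\Bigl(2+\frac\eps{2\nu-\eps}\Bigr).
$$
For small $r$, independently of $\mu$, both bounds are at most $\eps$. The lemma follows by induction.
\end{proof}

\subsection{Sources in small balls}

On radial functions with small support, $\mR$ is conjugate to $\mR_0$. Define
$$s(r)=r\bigl(\psi(r)^2/P(r)\bigr)^{\frac1{N-2}},\qquad\xi=s(|x|)\frac x{|x|}\qquad(|x|\le r_0).$$

\begin{lemma}\label{lem:liouville}
We have $s'>0$, $s'(0^+)=1$ and $d\xi=Q_\ast\psi^p\,dx$. Let $f\in L^\infty$ vanish outside $B_{r_0}$, and let $\overline f$ be its spherical mean. Put $F(\xi)=\overline f(x)/(Q_\ast\psi^{p-1})(|x|)$, extended by zero. Then
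$$
\mR\overline f(x)=\psi(|x|)\,\mR_0F(\xi)\ \text{ in }B_{r_0},\qquad\int f\mR f\,dx\ge\int\overline f\,\mR\overline f\,dx=\int F\mR_0F\,d\xi.
$$
\end{lemma}

\begin{proof}
By definition, $\Lambda(s)=\Psi(r)/\psi(r)$. The Wronskian identity $\psi\Psi'-\psi'\Psi=\Lambda'$ gives $s^{1-N}s'=r^{1-N}\psi^{-2}$. Hence the Jacobian is $(s/r)^{2N-2}\psi^{-2}=Q_\ast\psi^p$, and $\psi\overline f\,dx=F\,d\xi$. Since $\psi(r_<)\Psi(r_>)=\psi(r)\psi(r')\Lambda(s(r_>))$, the two equalities follow from \eqref{eq:addition} and Newton's theorem.

By \eqref{eq:addition}, the quadratic form of $\mR$ is diagonal with respect to an orthonormal basis of spherical harmonics. For a component $g(r)\mathcal Y(\omega)$ of $f$, put $I(r)=\int_0^rt^{\nu+1}J_\mu(t)g(t)\,dt$ and $G=-\frac\pi2Y_\mu/J_\mu$. Then $G>0$ and $G'=-1/(rJ_\mu^2)<0$. The contribution of this component is
$$G(r_0)I(r_0)^2-\int_0^{r_0}G'I^2\,dr\ge0,$$
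which proves the inequality.
\end{proof}

The next lemma controls the interaction between small sources placed on a lattice.

\begin{lemma}\label{lem:lattice}
Let $d_\cZ$ be the minimal distance in the lattice $\cZ$, and let $\rho\le d_\cZ/8$. Let $f=\sum_{z\in\cZ}f_z\in L^{p'}$, where $f_z=0$ outside $B_\rho(z)$. Put
$$m_z=\|f_z\|_1,\qquad a_z=\|\mR(f-f_z)\|_{C^1(B_{d_\cZ/4}(z))}.$$
Then $\|a\|_{\ell^p}\le C\|m\|_{\ell^{p'}}$, with $C$ independent of $\rho$ and $f$.
\end{lemma}

\begin{proof}
Choose a radial $\chi\in C_c^\infty(B_{d_\cZ/8})$ with $\int\chi\psi=1$. By \eqref{eq:addition}, $\chi*\Psi=\Psi$ outside $B_{d_\cZ/8}$. The functions $g_z=\chi*f_z$ have disjoint supports and $\|g_z\|_{p'}\le Cm_z$. Thus $g=\sum g_z$ satisfies $\|\mR g\|_p\le C\|m\|_{\ell^{p'}}$. In $B_{d_\cZ/2}(z)$, the function $\mR(f-f_z)=\mR g-\mR g_z$ solves the homogeneous Helmholtz equation. Interior estimates give $a_z\le C(\|\mR g\|_{L^p(B_{d_\cZ/2}(z))}+m_z)$. We conclude by summing the $p$-th powers over these disjoint balls.
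\end{proof}

\subsection{Concentration in dimension three}\label{sec:conc}

Let $N=3$, so that $p'=\frac65$, $\Lambda=\frac1{4\pi r}$ and $\Psi=\frac{\cos r}{4\pi r}$. We write $\|\cdot\|=\|\cdot\|_{6/5}$ and
$$\la f,g\ra_W=\iint f(x)W(x-y)g(y)\,dx\,dy.$$
If $|W|\le\Lambda$, then $|\la f,g\ra_W|\le\kappa\|f\|\|g\|$. For $f$ in $\cP=\{f\ge0:\|f\|\le1\}$, we define the deficit
\begin{equation}\label{eq:deficit}
D(f):=\kappa-\la f,f\ra_\Psi=\bigl(\kappa-\la f,f\ra_\Lambda\bigr)+\la f,f\ra_{\Lambda-\Psi}.
\end{equation}
Both terms on the right are nonnegative. All constants in this subsection are absolute.

\begin{lemma}\label{lem:conc}
There are $D_0,C>0$ such that every $f\in\cP$ with $D=D(f)\le D_0$ has a \emph{center} $x_f\in\R^3$ for which, with $B=B_{1/4}(x_f)$,
$$
\int_Bf\le CD^{\frac14},\qquad\int_{\R^3\setminus B}f^{\frac65}\le CD,\qquad\int_Bf^{\frac65}\ge1-CD.
$$
\end{lemma}

\begin{proof}
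\emph{Step 1.} Suppose that $f_n\in\cP$ and $D(f_n)\to0$. By \eqref{eq:deficit}, $(f_n)$ is a maximizing sequence for the Hardy--Littlewood--Sobolev inequality. Such sequences are relatively compact up to translations and dilations \cite[Theorem 2.1]{Lions}. Along a subsequence we thus have $\eps_n^{5/2}f_n(x_n+\eps_n\,\cdot)\to V$ in $L^{6/5}$, with $V\ge0$ and $\|V\|=1$. Again by \eqref{eq:deficit},
$$
\iint V(x)V(y)\frac{1-\cos(\eps_n|x-y|)}{|x-y|}\,dx\,dy\to0.
$$
As a function of $\eps_n\in(0,\infty)$, this integral is continuous and positive. It has a positive limit at infinity by the Riemann--Lebesgue lemma. Hence $\eps_n\to0$.

It follows that, if $D_0$ is small, each $f$ with $D(f)\le D_0$ has a point $x_f$ such that $\tau(r):=\int_{|x-x_f|>r}f^{6/5}$ satisfies $6\tau(\frac18)^{2/3}\le\frac1{16}$. We may take $x_f=0$.

\emph{Step 2.} Let $m=\int_Bf$. By H\"older's inequality, the integral of $f$ over any ball of radius $cm^2$ is at most $m/2$. Hence $\int_B|x-y|f(y)\,dy\ge cm^3/2$ for every $x$. Since $(\Lambda-\Psi)(r)\ge cr$ for $r\le\frac12$, formula \eqref{eq:deficit} gives $D\ge cm^4$.

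\emph{Step 3.} Let $\frac18\le r'<r\le\frac14$, $g=f\one_{B_r}$ and $h=f-g$. Then $\|g\|^2\le1-\tau(r)$ and $\|h\|^2\le\tau(r')^{5/3}$. We split $g$ at the radius $r'$ and use $\|\Lambda\|_{L^6(\R^3\setminus B_t)}=Ct^{-1/2}$ to get
$$\la g,h\ra_\Lambda\le Cm(r-r')^{-\frac12}\tau(r)^{\frac56}+\kappa\,\tau(r')^{\frac53}.$$
Therefore
$$
\kappa-D\le\la f,f\ra_\Lambda\le\kappa(1-\tau(r))+Cm(r-r')^{-\frac12}\tau(r)^{\frac56}+3\kappa\,\tau(r')^{\frac53}.
$$
Young's inequality, the bound $m^6\le CD$ and Step 1 now give
$$\tau(r)\le CD(r-r')^{-3}+\tfrac1{16}\tau(r').$$
With $r_n=\frac18(1+2^{-n})$ this reads $\tau(r_n)\le C8^nD+\frac1{16}\tau(r_{n+1})$, and iteration yields $\tau(\frac14)\le CD$. The last assertion follows because $\kappa-D\le\kappa\|f\|^{6/5}$.
\end{proof}

\begin{lemma}\label{lem:inter}
Let $f_1,f_2\in\cP$ satisfy $D:=D(f_1)+D(f_2)\le D_0$. Let $x_1,x_2$ be their centers, and put
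$$m_i=\int_{B_{1/4}(x_i)}f_i,\qquad\sigma=\sup\bigl\{\Psi^-(r):\bigl|r-|x_1-x_2|\bigr|\le\tfrac12\bigr\}.$$
Then $-\la f_1,f_2\ra_\Psi\le\sigma m_1m_2+CD^{13/12}$.
\end{lemma}

\begin{proof}
Write $f_i=g_i+h_i$ with $g_i=f_i\one_{B_{1/4}(x_i)}$. Then $\|g_i\|_1\le CD^{1/4}$ and $\|h_i\|\le CD^{5/6}$. The kernel $\Psi^-$ vanishes near $0$ and is bounded by $\Lambda$, so it belongs to $L^6(\R^3)$. Hence
$$
-\la f_1,f_2\ra_\Psi\le\la f_1,f_2\ra_{\Psi^-}\le\sigma m_1m_2+\|\Psi^-\|_6\bigl(m_1\|h_2\|+m_2\|h_1\|\bigr)+\kappa\|h_1\|\|h_2\|,
$$
and $\frac14+\frac56=\frac{13}{12}$.
\end{proof}

\section{The optimal flatness condition for $N\ge4$}

\subsection{The dual energy functional}

The functional $J_Q$ is of class $C^1$. Every dual solution lies in $W^{2,q}(\RN)$ for $p\le q<\infty$ and solves \eqref{eq:main} strongly \cite[Lemma 4.3]{EW}. In particular, it is bounded and of class $C^1$. Set
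$$M_Q=\sup\Bigl\{\int v\mA_Qv\,dx:\|v\|_{p'}=1\Bigr\}.$$
Then $L_Q=\frac1NM_Q^{-N/2}$ by \cite[Section 3.1]{EY}. The dual ground states correspond to suitable multiples of the maximizers for $M_Q$, and $L_Q<L_Q^\ast$ means $M_Q>\kappa$. We use the following compactness result.

\begin{proposition}[{\cite[Proposition 3.3 and Section 3.4]{EY}}]\label{prop:EY}
If $Q$ satisfies (Q1) and $M_Q>\kappa$, then $M_Q$ is attained.
\end{proposition}

The proof in \cite{EY} is written for $\cZ=\Z^N$ and applies unchanged to any lattice.

\subsection{Estimating the mountain pass level}

Let $U_\eps(\xi)=(N(N-2)\eps)^{\nu/2}(\eps+|\xi|^2)^{-\nu}$. These functions satisfy $\mR_0U_\eps^{p-1}=U_\eps$ and $\int U_\eps^p=S^{N/2}$.

\begin{lemma}\label{lem:test}
Let $\overline Q$ be the spherical mean of $Q$ about $0$, and let $\rho\le r_0$. Put $R=s(\rho)$ and $\widetilde Q(\xi)=(\overline Q/Q_\ast)(|x|)$. Then, for all $\eps>0$,
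$$M_Q\ge S^{-\frac N2}I_\eps^{\frac2p},\qquad\text{where }I_\eps=\int_{B_R}\widetilde Q\,U_\eps^p\,d\xi.$$
\end{lemma}

\begin{proof}
Take $v(x)=Q(x)^{1/p'}\bigl(\psi(|x|)U_\eps(\xi)\bigr)^{p-1}\one_{B_\rho}(x)$. By Lemma~\ref{lem:liouville}, $\|v\|_{p'}^{p'}=I_\eps$, and the function associated with $f=Q^{1/p}v$ is $F=\widetilde Q\,U_\eps^{p-1}\one_{B_R}$. The same lemma and the Cauchy--Schwarz inequality for the positive form of $\mR_0$ give
$$
\int v\mA_Qv\ge\int F\mR_0F\ge\frac{\bigl(\int F\,\mR_0U_\eps^{p-1}\bigr)^2}{\int U_\eps^{p-1}\mR_0U_\eps^{p-1}}=S^{-\frac N2}I_\eps^2.
$$
The claim follows on dividing by $\|v\|_{p'}^2=I_\eps^{2/p'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}(i)]
We may take $x_0=0$ and $\rho\le r_0$. Then
$$
\frac{I_\eps-S^{N/2}}{(N(N-2)\eps)^{N/2}}=\int_{B_R}\frac{\widetilde Q-1}{(\eps+|\xi|^2)^N}\,d\xi-\int_{\RN\setminus B_R}\frac{d\xi}{(\eps+|\xi|^2)^N}.
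$$
As $\eps\to0$, the second integral stays bounded. The first tends to $\infty$ by \eqref{eq:flat} and monotone convergence. Hence $I_\eps>S^{N/2}$ for small $\eps$, and Lemma~\ref{lem:test} gives $M_Q>\kappa$. Proposition~\ref{prop:EY} completes the proof.
\end{proof}

\subsection{Nonexistence of dual ground states}

\begin{proof}[Proof of Theorem~\ref{thm:high}(ii)]
Since $Q$ is continuous at $0$ and $Q(0)=1$, Lemma~\ref{lem:test} with $\eps\to0$ gives $M_Q\ge\kappa$. It therefore suffices to show that $\int v\mA_Qv<\kappa$ whenever $\|v\|_{p'}=1$.

Replacing $\phi$ by $\max\{\phi,Q_\ast\}$ on $(0,r_0]$, we may assume that $h(s(r)):=\phi(r)/Q_\ast(r)-1\ge0$. The function $h(s)s^{-N-1}$ is integrable near $0$, so we can fix $\rho_1\le r_0$ such that $R=s(\rho_1)$ satisfies
\begin{equation}\label{eq:smallR}
NR^N\int_0^Rh(s)s^{-N-1}\,ds<1.
\end{equation}
For $f$ vanishing outside $B_{\rho_1}$, put $n(f)=\bigl(\int\phi^{1-p'}|f|^{p'}\bigr)^{1/p'}$.

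\emph{Step 1: we have $\int f\mR f\le\kappa\,n(f)^2$.} Otherwise $M_{Q_1}>\kappa$ for $Q_1=\phi\one_{B_{\rho_1}}$. By Proposition~\ref{prop:EY}, the quotient $\int f\mR f/n(f)^2$ then has a maximizer. The kernel $\Psi$ is positive and decreasing on $(0,2\rho_1]$, and $\phi^{1-p'}$ is nondecreasing. By the rearrangement inequalities of Riesz and of Hardy and Littlewood \cite[Chapter 3]{LL}, the symmetric decreasing rearrangement of $|f|$ is also a maximizer. This gives a radial dual solution $u$ for $Q_1$ that is positive in $B_{\rho_1}$.

By Lemma~\ref{lem:liouville}, $u=\psi\,w(\xi)$ in $B_{\rho_1}$, where $w=\mR_0F$ and $F=(1+h)w^{p-1}\one_{B_R}$. Symmetrizing the double integral and using the homogeneity of $\Lambda$, we find $\int F(\xi\cdot\nabla w+\nu w)\,d\xi=0$. In other words,
$$\int_0^R(1+h)(s^Nw^p)'\,ds=0.$$
By Newton's theorem, $s^{N-2}w$ is nondecreasing. Hence
$$-(s^Nw^p)'\le Ns^{N-1}w^p\le NR^{2N}w(R)^ps^{-N-1},$$
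and so
$$R^Nw(R)^p=-\int_0^Rh\,(s^Nw^p)'\,ds\le NR^{2N}w(R)^p\int_0^Rh\,s^{-N-1}\,ds.$$
This contradicts \eqref{eq:smallR}.

\emph{Step 2: there is $c_1>0$ such that}
\begin{equation}\label{eq:stab}
\int f\mR f\le\kappa\,n(f)^2-c_1\|f\|_1^p\qquad\text{if $f=0$ outside $B_{\rho_1/2}$ and $n(f)\le1$.}
\end{equation}
Since $p>2$, it is enough to treat $n(f)=1$, in which case $\|f\|_1\le C$. For $0<\eps\le1$, apply Step 1 to $|f|+\eps\one_{B_{\rho_1}\setminus B_{\rho_1/2}}$. As $\Psi\ge\Psi(2r_0)>0$ on $B_{2\rho_1}$, we obtain
$$\int f\mR f+c\eps\|f\|_1\le\kappa+C\eps^{p'}.$$
Taking for $\eps$ a small fixed multiple of $\|f\|_1^{p-1}$ gives \eqref{eq:stab}.

\emph{Step 3.} Let $\rho\le\min\{\rho_1/2,d_\cZ/8\}$ and $\|v\|_{p'}=1$. Put $f=Q^{1/p}v$, which we may assume to be nonzero, and
$$f_z=f\one_{B_\rho(z)},\qquad m_z=\|f_z\|_1,\qquad n_z=n(f_z(\cdot+z)).$$
Then $\sum n_z^{p'}\le1$. Multiplying $f$ by a factor at least $1$ and translating it, we may assume that $\sum n_z^{p'}=1$ and $n_0=\max n_z$. With $\theta=1-n_0^{p'}$ we have
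$$\sum n_z^2\le n_0^{2-p'}=(1-\theta)^{\frac2N}\le1-\tfrac2N\theta.$$
By H\"older's inequality, $m':=\|(m_z)_{z\ne0}\|_{\ell^{p'}}\le C\rho^\nu\theta^{1/p'}$. Lemma~\ref{lem:lattice}, applied to $f-f_0$, and Young's inequality give
$$\int f\mR f-\sum_z\int f_z\mR f_z\le C(m_0m'+m'^2)\le C\rho^\nu(m_0^p+\theta).$$
Together with \eqref{eq:stab}, this yields
$$\int f\mR f\le\kappa-\bigl(\tfrac{2\kappa}N-C\rho^\nu\bigr)\theta-(c_1-C\rho^\nu)m_0^p.$$
Since $m_0>0$, the right-hand side is less than $\kappa$ when $\rho$ is small.
\end{proof}

\subsection{A Pohozaev identity}

For the next lemma, let $N\ge3$ and $\rho\le r_0$, and let $Q\in C^1(\overline{B_\rho})$ be extended by zero. Given a dual solution $u$, put $y(r,\omega)=r^\nu u(r\omega)$. Let $y_\mu$ be the projection of $y(\rho,\cdot)$ on the spherical harmonics of degree $\mu-\nu$.

\begin{lemma}\label{lem:poho}
Let $a\in C^3((0,\rho])$, with $a,\dot a,\ddot a$ bounded. Put $h_\mu=-a\dot\delta_\mu+\dot a(\mu-\delta_\mu)+\frac12\ddot a$, evaluated at $r=\rho$. Then
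\begin{multline}\label{eq:poho}
\sum_{\mu\in\nu+\N_0}h_\mu\|y_\mu\|_{L^2}^2+\frac2pa(\rho)\int_{\mathbb S^{N-1}}(Q|y|^p)(\rho,\omega)\,d\omega\\
=\int_0^\rho\!\!\int_{\mathbb S^{N-1}}\Bigl[\tfrac12\bigl(\dddot a+4(r^2-\nu^2)\dot a+4r^2a\bigr)y^2-2\dot a|\nabla_\omega y|^2
+\tfrac2p\bigl(a\dot Q+(1+\tfrac p2)\dot aQ\bigr)|y|^p\Bigr]d\omega\frac{dr}r.
\end{multline}
\end{lemma}

\begin{proof}
In $B_\rho$, the function $u$ is $C^2$ and
$$\ddot y+\Delta_\omega y+(r^2-\nu^2)y+Q|y|^{p-2}y=0.$$
With integrals taken over $\mathbb S^{N-1}$, set
$$
G=\int\dot y^2-|\nabla_\omega y|^2+(r^2-\nu^2)y^2+\tfrac2pQ|y|^p,\qquad H=aG-\dot a\int y\dot y+\tfrac12\ddot a\int y^2.
$$
The equation gives
$$
\dot G=\int2r^2y^2+\tfrac2p\dot Q|y|^p,\qquad\Bigl(\int y\dot y\Bigr)^{\textstyle\cdot}=\int\dot y^2+|\nabla_\omega y|^2-(r^2-\nu^2)y^2-Q|y|^p.
$$
It follows that $\dot H$ is the inner integral on the right of \eqref{eq:poho}. Since $u\in C^1$, we have $H(r)\to0$ as $r\to0$.

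It remains to compute $H(\rho)$. By \eqref{eq:addition}, for $r\ge\rho$ the component of $y$ of degree $\mu-\nu$ equals $y_\mu Y_\mu(r)/Y_\mu(\rho)$. By \eqref{eq:delta}, the corresponding component of $\dot y$ at $r=\rho$ is $-(\mu-\delta_\mu)y_\mu$. Moreover, $-\Delta_\omega y_\mu=(\mu^2-\nu^2)y_\mu$. Parseval's identity and the second formula in \eqref{eq:delta} now show that $H(\rho)$ is the left-hand side of \eqref{eq:poho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}(iii)]
Suppose that $u$ is a dual solution, and apply Lemma~\ref{lem:poho} with $a=P$. Both $J_\nu$ and $Y_\nu$ solve $\ddot g+(r^2-\nu^2)g=0$. Hence
$$\dddot P+4(r^2-\nu^2)\dot P+4r^2P=0,\qquad\tfrac12\ddot P+(r^2-\nu^2)P=-\pi\nu\dot J_\nu\dot Y_\nu.$$
By the first identity, the integrand on the right of \eqref{eq:poho} equals
$$-2\dot P|\nabla_\omega y|^2+\tfrac2pPQ_\ast\,r\partial_r(Q/Q_\ast)\,|y|^p\le0.$$
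By the second identity and \eqref{eq:delta},
$$h_\nu Y_\nu^2=P\dot Y_\nu^2-\dot PY_\nu\dot Y_\nu-\pi\nu\dot J_\nu\dot Y_\nu Y_\nu^2=0.$$
For $\mu\ge\nu+1$ we therefore have
$$h_\mu=h_\mu-h_\nu=P(\dot\delta_\nu-\dot\delta_\mu)+\dot P(\mu-\nu-\delta_\mu+\delta_\nu).$$
Since $N\ge4$, Lemma~\ref{lem:delta} provides $\rho_N\le r_0$ such that all these numbers are positive for $\rho\le\rho_N$. The left-hand side of \eqref{eq:poho} is then nonnegative, so every term vanishes. Thus $u$ is radial in $B_\rho$, $|u|^p\partial_r(Q/Q_\ast)=0$ in $B_\rho$, and $Q|u|^p=0$ on $\partial B_\rho$.

Now $u\not\equiv0$ in $B_\rho$, and $u$ solves the linear equation
$$u''+\tfrac{N-1}ru'+(1+\overline Q|u|^{p-2})u=0.$$
Its zeros in $(0,\rho]$ are therefore simple. Also $u(\rho)\ne0$, because $\dot y=-(\nu-\delta_\nu)y$ at $r=\rho$. Hence $Q/Q_\ast$ is constant along rays and vanishes on $\partial B_\rho$. This means $Q\equiv0$, a contradiction.
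\end{proof}

\section{Dual solutions for $N=3$}

\subsection{A local nodal minimization problem}

We use the notation of Section~\ref{sec:conc}, and write $X=L^{6/5}(\R^3)$ and $L^\ast=L_Q^\ast=\frac13\kappa^{-3/2}$. For $v\in X$ with $v^\pm\ne0$, put
$$
f_1=\frac{Q^{1/6}v^+}{\|v^+\|},\quad f_2=\frac{Q^{1/6}v^-}{\|v^-\|},\quad D_i=D(f_i),\quad D=D_1+D_2,\quad b=-\la f_1,f_2\ra_\Psi.
$$
With $\gamma(t)=\frac56t^{6/5}-\frac\kappa2t^2$, we have
\begin{equation}\label{eq:G}
G_v(t_1,t_2):=J_Q\Bigl(t_1\frac{v^+}{\|v^+\|}-t_2\frac{v^-}{\|v^-\|}\Bigr)=\gamma(t_1)+\gamma(t_2)+\tfrac12(D_1t_1^2+D_2t_2^2)-bt_1t_2.
\end{equation}
The function $\gamma$ attains its maximum $L^\ast$ at $t_\ast=\kappa^{-5/4}$, and $\gamma''\le-\frac35\kappa$ on $T=[t_\ast/2,2t_\ast]$. Define $E(v)=\max_{T\times T}G_v$. Then
\begin{equation}\label{eq:Ebounds}
E(v)\ge2L^\ast-t_\ast^2\bigl(b-\tfrac D2\bigr),\qquad\text{and}\qquad E(v)\le2L^\ast-\tfrac14t_\ast^2(b-8D)\ \text{ if }b\ge0.
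\end{equation}

We fix an absolute constant $0<D_\ast<\min\{D_0,\kappa\}$ so small that, when $D\le D_\ast$, the following hold.
\begin{itemize}
\item[(a)] In Lemma~\ref{lem:conc}, $\int_{B_{1/4}(x_i)}f_i^{6/5}\ge0.9$. In Lemma~\ref{lem:inter}, $CD^{13/12}\le D/4$.
\item[(b)] If also $|b|\le D_\ast$, then $G_v$ is strictly concave on $T\times T$, and its maximum point is interior.
\end{itemize}
The maximum point in (b) depends continuously on $v$. We call $v$ \emph{normalized} if this point is $(\|v^+\|,\|v^-\|)$. In that case $E(v)=J_Q(v)$.

To keep track of the distance between $v^+$ and $v^-$, we set, for $j\in\N$,
$$\Theta_j(v)=\iint_{2\pi j\le|x-y|\le2\pi(j+1)}f_1(x)^{\frac65}f_2(y)^{\frac65}\,dx\,dy,$$
$$\cC_j=\bigl\{v\in X:v^\pm\ne0,\ D\le D_\ast,\ \Theta_j\ge\tfrac12\bigr\},\qquad\cO_j=\{v\in\cC_j:E(v)<2L^\ast\}.$$
The quantities $D$, $b$, $E$ and $\Theta_j$ are continuous on $\{v:v^\pm\ne0\}$. They do not change when $v^+$ and $v^-$ are multiplied by positive constants.

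The next lemma is the main point of the construction: below the level $2L^\ast$, neither constraint in $\cC_j$ is active.

\begin{lemma}\label{lem:open}
There are absolute constants $j_0,C$ such that, for $j\ge j_0$, the set $\cO_j$ is open in $X$, and every $v\in\cO_j$ satisfies
$$0\le\frac D2<b\le\frac{Cm_1m_2}j\qquad\text{and}\qquad b\le\frac C{j^2}<\frac{D_\ast}2.$$
\end{lemma}

\begin{proof}
By \eqref{eq:Ebounds}, $b>D/2\ge0$. Lemma~\ref{lem:inter} and (a) give $b\le\sigma m_1m_2+b/2$, that is,
$$0<b\le2\sigma m_1m_2.$$
In particular $\sigma>0$. Since $\Psi^-(r)=0$ when $\operatorname{dist}(r,2\pi\Z)\le\frac\pi2$, and $\frac32<\frac\pi2$, the number $|x_1-x_2|$ has distance more than $1$ from $2\pi\Z$.

Consequently, the distances $|x-y|$ with $x\in B_{1/4}(x_1)$ and $y\in B_{1/4}(x_2)$ lie either all inside or all outside $[2\pi j,2\pi(j+1)]$. By (a), we have $\Theta_j\ge0.81$ in the first case and $\Theta_j\le0.19$ in the second. As $v\in\cC_j$, the first case occurs, and then $\sigma\le C/j$.

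Lemma~\ref{lem:conc} gives $m_1m_2\le CD^{1/2}\le Cb^{1/2}$, so $b\le C/j^2$. For large $j$ we thus have $D<2b<D_\ast$ and $\Theta_j>\frac12$ on $\cO_j$. Hence $\cO_j$ is open.
\end{proof}

\begin{lemma}\label{lem:nonempty}
If $Q$ has flat maxima $z_1,z_2$ with $\bigl||z_1-z_2|-(2j+1)\pi\bigr|<\frac\pi2$, then $\cO_j\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $V=c(1+|x|^2)^{-5/2}$ with $\|V\|=1$, so that $\Lambda*V=\kappa V^{1/5}$. Put $V_i=\eps^{-5/2}V((\cdot-z_i)/\eps)$. Fix $r>0$ with $\bigl||z_1-z_2|-(2j+1)\pi\bigr|+2r<\frac\pi2$, and take
$$v=V_1\one_{B_r(z_1)}-V_2\one_{B_r(z_2)}.$$
Each $f_i$ is a multiple of $g_i=Q^{1/6}V_i\one_{B_r(z_i)}$ by a factor at least $1$.

The function $1-Q^{1/6}\one_{B_r(z_i)}$ is bounded and is $o(|x-z_i|)$ near $z_i$, while $|x|V^{6/5}\in L^1$. Since $\la g_i-V_i,g_i-V_i\ra_\Lambda\ge0$, dominated convergence gives, as $\eps\to0$,
$$\la g_i,g_i\ra_\Lambda\ge2\kappa\int V_i^{\frac15}g_i-\kappa=\kappa-o(\eps).$$
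Moreover, $(\Lambda-\Psi)(x)\le|x|/8\pi$ and $|x|V\in L^1$, so $\la g_i,g_i\ra_{\Lambda-\Psi}=O(\eps^2)$. Thus $D=o(\eps)$.

On the other hand, $\Psi(x-y)\le-c$ on $B_r(z_1)\times B_r(z_2)$ and $\|g_i\|_1\ge c\eps^{1/2}$, so $b\ge c\eps$. Finally, $\Theta_j(v)\to1$. By \eqref{eq:Ebounds}, $v\in\cO_j$ for small $\eps$.
\end{proof}

\subsection{Palais--Smale sequences}

From now on, $j\ge j_0$.

\begin{lemma}\label{lem:deriv}
If $v\in\cO_j$ is normalized and $\varphi\in X$, then
$$E(v+s\varphi)\le E(v)+sJ_Q'(v)\varphi+o(s)\qquad\text{as }s\to0^+.$$
\end{lemma}

\begin{proof}
Put $v_s=v+s\varphi$. By (b), $E(v_s)=J_Q(\lambda_1v_s^+-\lambda_2v_s^-)$, where $\lambda_i=\lambda_i(s)\to1$. For small $s$ we also have $J_Q(\lambda_1v^+-\lambda_2v^-)\le E(v)$. The two arguments of $J_Q$ differ by
$$s\varphi+(\lambda_1-1)(v_s^+-v^+)-(\lambda_2-1)(v_s^--v^-)=s\varphi+o(s).$$
The claim follows because $J_Q\in C^1(X)$.
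\end{proof}

\begin{proposition}\label{prop:min}
If $Q$ satisfies (Q1) and $\cO_j\ne\emptyset$, then $c_j=\inf_{\cC_j}E$ is a critical value of $J_Q$, and
$$2L^\ast-Cj^{-2}\le c_j<2L^\ast.$$
\end{proposition}

\begin{proof}
The bounds follow from \eqref{eq:Ebounds} and Lemma~\ref{lem:open}. By Lemmas~\ref{lem:open} and~\ref{lem:deriv}, a normalized minimizer is a critical point. It remains to show that $c_j$ is attained.

\emph{Step 1: a Palais--Smale sequence.} Take a minimizing sequence whose positive and negative parts have norm $t_\ast$, and apply Ekeland's principle on the closed set $\{v\in\cC_j:\|v^\pm\|\in T\}$. Since $\cO_j$ is open, we obtain $v_n\in\cO_j$ and $\eps_n\to0$ such that $E(v_n)\to c_j$ and $E(v)\ge E(v_n)-\eps_n\|v-v_n\|$ for all $v$ near $v_n$.

Let $w_n=\lambda_1v_n^+-\lambda_2v_n^-$ be normalized, so that $\lambda_i\in[\frac14,4]$. The map $w\mapsto\lambda_1^{-1}w^+-\lambda_2^{-1}w^-$ is $4$-Lipschitz and preserves $E$. Hence $E(w)\ge E(w_n)-4\eps_n\|w-w_n\|$ near $w_n$. By Lemma~\ref{lem:deriv},
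$$J_Q'(w_n)\to0,\qquad J_Q(w_n)\to c_j,\qquad\text{and so}\qquad\|w_n\|^{\frac65}\to3c_j.$$

\emph{Step 2: a nonzero weak limit.} Since $c_j<2L^\ast$, \eqref{eq:Ebounds} shows that $b(w_n)$ is bounded away from $0$. By Lemma~\ref{lem:open}, so is $m_1(w_n)$. Thus there are $y_n\in\cZ$ and $R>0$ with $\int_{B_R(y_n)}|w_n|\ge c$. Along a subsequence, we may assume that either $y_n=0$ for all $n$ or $|y_n|\to\infty$. We put $Q_\infty=Q$ in the first case and $Q_\infty=\Qp$ in the second. Then $Q_n=Q(\cdot+y_n)\to Q_\infty$ a.e., and $Q_\infty\le Q$.

Replace $w_n$ by $w_n(\cdot+y_n)$, and pass to a subsequence with $w_n\rightharpoonup w$. Then $g_n=Q_n^{1/6}w_n\rightharpoonup g=Q_\infty^{1/6}w$. By local compactness, $\mR g_n\to\mR g$ a.e.\ along a further subsequence. Since
$$|w_n|^{-\frac45}w_n-Q_n^{\frac16}\mR g_n\to0\quad\text{in }L^6,$$
we may assume that $w_n\to w$ a.e., and $|w|^{-4/5}w=Q_\infty^{1/6}\mR g$. As $(w_n)$ is bounded in $X$, it also converges in $L^1(B_R)$. Hence $w\ne0$.

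\emph{Step 3: strong convergence.} From $\|w\|^{6/5}=\la g,g\ra_\Psi\le\kappa\|w\|^2$ we get $\|w\|^{6/5}\ge\kappa^{-3/2}=3L^\ast$. By the Br\'ezis--Lieb lemma, $\ell=\lim\|w_n-w\|$ exists and
$$\ell^{\frac65}=3c_j-\|w\|^{\frac65}<3L^\ast.$$
On the other hand, $\|g_n-g\|\le\|w_n-w\|+o(1)$, and so
$$\ell^{\frac65}=\lim\la g_n,g_n\ra_\Psi-\la g,g\ra_\Psi=\lim\la g_n-g,g_n-g\ra_\Psi\le\kappa\ell^2.$$
If $\ell>0$, this gives $\ell^{6/5}\ge3L^\ast$. Therefore $\ell=0$.

\emph{Step 4: a minimizer.} Put $\widetilde w=(Q_\infty/Q)^{1/6}w$ where $Q>0$, and $\widetilde w=0$ elsewhere. Then $Q^{1/6}\widetilde w=g$ and $|\widetilde w|\le|w|$. The functions $f_1,f_2$ associated with $w_n$ and $Q_n$ converge in $X$ to $g^\pm/\|w^\pm\|$, and these limits are nonzero because $D_\ast<\kappa$. The functions $f_1,f_2$ associated with $\widetilde w$ and $Q$ are multiples of these limits by factors at least $1$.

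Such factors do not increase $D_1$ or $D_2$, and they do not decrease $\Theta_j$ or the positive number $b$. Hence $\widetilde w\in\cC_j$, and \eqref{eq:G} gives $E(\widetilde w)\le c_j$.
\end{proof}

\subsection{Existence and nonexistence of dual solutions}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Part (i) follows from Lemma~\ref{lem:nonempty} and Proposition~\ref{prop:min}, with $d_0=2\pi j_0$.

For (ii), note that all $\cZ$-translates of a flat maximum are flat maxima. Let $e_1,e_2\in\cZ$ be linearly independent, and let $R$ be large. One of the lines $ne_2+\R e_1$, $n\in\N$, has distance $R-O(1)<R$ from the origin. It meets $\partial B_R$ at distance $O(R^{1/2})$ from its point nearest to the origin. A lattice point $z$ on this line within $|e_1|$ of the intersection satisfies $|z|^2=R^2+O(R^{1/2})$.

Taking $R=(2j+1)\pi$, we see that Lemma~\ref{lem:nonempty} applies for all large $j$. The critical values $c_j$ are less than $2L^\ast$ and converge to $2L^\ast$, so they contain a strictly increasing sequence.
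\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
In both cases $Q=q_{\beta,\rho}$ on $B_\rho$. Given a dual solution $u$, put
$$f=Qu^5,\quad f_0=f\one_{B_\rho},\quad u_0=\mR(f-f_0),\quad K=\rho\int_{\partial B_\rho}u^6+\beta\int_{B_\rho}|x/\rho|^\beta u^6.$$
Integration by parts gives $\int f_0(x\cdot\nabla u+\frac u2)=\frac K{12}$. We insert $u=\mR f_0+u_0$, symmetrize, and use $x\cdot\nabla\Psi+\Psi=-\frac1{4\pi}\sin|x|$ to obtain
\begin{equation}\label{eq:sine}
\frac K{12}=-\frac1{8\pi}\iint f_0(x)f_0(y)\sin|x-y|\,dx\,dy+\int f_0\Bigl(x\cdot\nabla u_0+\frac{u_0}2\Bigr)dx.
\end{equation}

(i) Here $f=f_0$ and $u_0=0$. Lemma~\ref{lem:poho} with $a\equiv1$, Lemma~\ref{lem:delta} and H\"older's inequality give
$$\frac K6=2\int_{B_\rho}u^2+\sum_\mu\dot\delta_\mu(\rho)\|y_\mu\|_{L^2}^2\le C\rho^2K^{\frac13}.$$
Thus $K\le1$ for small $\rho$. Since $3-5\beta>-3$, H\"older's inequality also gives
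$$\int|x|^{\frac12}|f|\le C\rho K^{\frac56}.$$
The mean of $u$ over $\partial B_\rho$ equals $\Psi(\rho)\int f\psi$, and its modulus is at most $C\rho^{-1/2}K^{1/6}$. As $|1-\psi|\le C|x|^2$, it follows that $|\int f|\le C\rho^{1/2}K^{1/6}$. Finally,
$$\bigl|\sin|x-y|-\sin|x|-\sin|y|\bigr|\le2\min\{|x|,|y|\}\le2|x|^{\frac12}|y|^{\frac12}.$$
Hence \eqref{eq:sine} yields
$$K\le C\Bigl|\int f\Bigr|\int|x||f|+C\Bigl(\int|x|^{\frac12}|f|\Bigr)^2\le C\rho^2K.$$
For small $\rho$ this forces $K=0$, and so $u=0$, a contradiction.

(ii) The constants may now depend on $\beta$, $L$ and $\cZ$. Let $f_z=f\one_{B_\rho(z)}$, define $m_z$ and $a_z$ as in Lemma~\ref{lem:lattice}, and put $e_z=\|u\|_{L^6(B_\rho(z))}$. The energy bound gives $\sum e_z^6\le6L$. Since $m_z\le C\rho^{1/2}e_z^5$, we have $\|m\|_{\ell^{6/5}}\le C$.

Write $|u|^5=(|x/\rho|^{\beta/2}|u|^3)\cdot u^2\cdot|x/\rho|^{-\beta/2}$, and apply H\"older's inequality with the exponents $2,3,6$. As $\beta<1$, we get $m_0^2\le C\rho K$. By \eqref{eq:sine}, $K\le C(\rho m_0^2+m_0a_0)$. For small $\rho$ it follows that $m_0\le C\rho a_0$. By periodicity,
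$$m_z\le C\rho a_z\qquad\text{for all }z\in\cZ.$$

We also have $e_z\le\kappa e_z^5+C\rho^{1/2}a_z$. If $\kappa e_z^4\le\frac12$, this gives $m_z\le C\rho^{1/2}e_z^5\le C\rho^3a_z^5$. The number of remaining points $z$ is at most $C$. Lemma~\ref{lem:lattice} now yields
$$\|m\|_{\ell^{6/5}}\le C\rho\|a\|_{\ell^6}+C\rho^3\|a\|_{\ell^6}^5\le C\rho\|m\|_{\ell^{6/5}}.$$
For small $\rho$ we obtain $f=0$, which is again a contradiction.
\end{proof}

\end{document}
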